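\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\pri}{pri}

\title{A Short Proof of the Time and Parallelizability Results for Parity Games
with Bounded Tree and DAG Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity games can be solved quickly when their graph has small width. Fearnley
and Schewe proved that a game with $n$ vertices and $d$ priorities can be solved
in $O(n^{k+3} \cdot k^{k+2} \cdot (d+1)^{3k+2})$ time if it has DAG width $k$,
and in $O(n \cdot (k+1)^{k+5} \cdot (d+1)^{3k+5})$ time if it comes with a tree
decomposition of width $k$. They also proved that the problem is in NC$^2$ when
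the treewidth is bounded. We derive all three results from one elementary
identity, which removes a single exit from a parity game with exits. The proof
does not use positional determinacy, and it lowers the two running times to
$O(n^{k+3} \cdot k \cdot (d+1)^k)$ and $O(n \cdot k^2 \cdot (d+1)^k)$.
\end{abstract}

\section{Introduction}

In a parity game, two players push a token around a finite directed graph, and
the largest priority that is visited infinitely often decides who wins. Finding
the winner is equivalent to model checking the modal
$\mu$-calculus~\cite{EJS93}. Polynomial time algorithms for the general problem
have been announced very recently, but their degree is high: Comin~\cite{Com26},
building on work of OpenAI and of Hajiaghayi and Mittal, gives a bound of
$O(n^{40} \cdot (d+1))$ operations for $n$ vertices and $d$ priorities. The
general problem is also P-hard, and so it is not expected to parallelize. Much
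more can be said about graphs of small width, which include the control flow
graphs of structured programs~\cite{Tho98}.

Obdr\v{z}\'alek~\cite{Obd03} solved games of treewidth $k$ in
$n \cdot d^{O(k^2)}$ time, and Berwanger et al.~\cite{BDHKO12} solved games of
DAG width $k$ in $n^{O(k^2)}$ time. Both algorithms combine sets of summaries of
strategies along a decomposition. Fearnley and Schewe~\cite{FS13} then proved
the following three results.
\begin{enumerate}[(A)]
\item Games of DAG width $k$ can be solved in
$O(n^{k+3} \cdot k^{k+2} \cdot (d+1)^{3k+2})$ time.
\item Given a tree decomposition of width $k$, a game can be solved in
$O(n \cdot (k+1)^{k+5} \cdot (d+1)^{3k+5})$ time.
\item Without being given a decomposition, an alternating Turing machine can
solve a game, or correctly report that its treewidth exceeds $k$, in
$O(k^2 \log^2 n)$ time and $O(k \log n)$ space. Hence the problem is in NC$^2$
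for bounded treewidth.
\end{enumerate}
Their proofs use a simulation game, in which one player announces summaries of a
strategy, the other accepts or rejects them, and a history of rejections is
kept. Each result needs its own version of this game and its own termination
argument, and (B) also needs a modification of the input graph.

Later, Ganardi~\cite{Gan15} strengthened NC$^2$ to LogCFL for fixed $k$, using
the logarithmic space construction of tree decompositions of Elberfeld, Jakoby,
and Tantau~\cite{EJT10}. Staniszewski~\cite{Sta23} placed games of bounded
tree-depth in AC$^0$. We neither use nor reprove these results.

\subsection{Our contribution.}

We give a short proof of (A), (B), and (C). We work with games that stop when
the token reaches an \emph{exit}, where the largest priority seen so far is
compared with a threshold. Our main tool, Lemma~\ref{lem:elim}, says that any
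vertex can be turned into an exit without changing the winner, and it gives an
explicit formula for the threshold. Thus we only ever record who wins, and we
have no need for summaries of strategies, histories, a modified graph, or
positional determinacy.

One dynamic program then proves both (A) and (B), with the better running times
$O(n^{k+3} \cdot k \cdot (d+1)^k)$ and $O(n \cdot k^2 \cdot (d+1)^k)$. Applying
the same formula at balanced separators proves (C).

Several ingredients come from earlier work. Assigning a priority to each vertex
of a separator is common to~\cite{Obd03,BDHKO12,FS13}. Our winning condition at
an exit is the test by which Fearnley and Schewe settle a rejection, and
Watanabe~\cite{Wat25} studies such objectives for open parity games. Claiming a
set of good priorities, which the opponent may challenge, goes back to
Walukiewicz~\cite{Wal01}, and an analogue of our operation $A/p$ appears in
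higher-order model checking~\cite{SW14}. Cutting a play at its returns to one
vertex is a standard device in determinacy proofs~\cite{EM79,BSV04}, and
Berwanger and Gr\"adel~\cite{BG04} use a related idea for games of bounded
entanglement. Halving both a region and its boundary is standard in the
construction of shallow tree decompositions; see~\cite{Ree92,EJT10}. What we add
is the formula for a single exit, and the observation that it suffices for all
three results.

\section{Preliminaries}

\subsection{Parity games}

A parity game $G = (V, V_0, V_1, E, \pri)$ consists of a directed graph $(V,E)$
in which every vertex has a successor, a partition of $V$ into the vertices
$V_0$ of player Even and $V_1$ of player Odd, and a map $\pri$ from $V$ onto a
set $D \subseteq \mathbb{N}$ of priorities. A token starts at some vertex, and
the owner of the current vertex repeatedly moves it along an edge. Even wins the
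resulting play if the largest priority that occurs infinitely often is even, and
Odd wins it otherwise. A player \emph{wins} a game if they have a strategy,
which may depend on the whole past, that wins every play. To \emph{solve} $G$ is
to find the winner from a given vertex $s$.

We write $n = |V|$ and $d = |D|$. As usual, we assume that $D$ consists of
consecutive integers starting at $0$ or $1$. This can be arranged, without
increasing $d$, in $O(nd)$ time or in logarithmic space. Deterministic running
times are measured on a unit cost random access machine. Alternating machines
have random access to their input, and can look up an edge, an owner, or a
priority in $O(\log n)$ time. The words \emph{neighbour} and \emph{component}
refer to the underlying undirected graph.

\subsection{Treewidth.}

\begin{defi}
A \emph{tree decomposition} of $G$ is a tree with a \emph{bag}
$X_i \subseteq V$ at each node $i$, such that the two ends of every edge share a
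bag, and the nodes whose bags contain any given vertex form a non-empty subtree.
\end{defi}

As in~\cite{FS13}, the \emph{width} of a decomposition is the size of its
largest bag, and the \emph{treewidth} of $G$ is the least width of a tree
decomposition. We also adopt their standard assumption that a tree decomposition
has at most $n$ nodes. We root the tree, and write $U_i$ for the union of the
bags of $i$ and its descendants. If $j$ is a child of $i$, then a vertex of
$U_j \setminus X_i$ occurs only in the subtree of $j$, and so
\begin{equation}\label{eq:tree}
\text{every neighbour of a vertex of $U_j \setminus X_i$ lies in $U_j$.}
\end{equation}

\subsection{DAG width.}

\begin{defi}[\cite{BDHKO12}]\label{def:dag}
Consider a directed acyclic graph with a bag $X_i \subseteq V$ at each node $i$,
and define $U_i$ as above. This is a \emph{DAG decomposition} of $G$ if:
\begin{enumerate}[(i)]
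\item the bags cover $V$, and no edge of $G$ leaves $U_i$ when $i$ is a
source;\footnote{The condition on sources belongs to the original definition,
and is left implicit in~\cite{FS13}.}
\item $X_i \cap X_l \subseteq X_j$ whenever $j$ is on a directed path from $i$
to $l$;
\item if $j$ is a child of $i$, then every edge of $G$ that leaves
$U_j \setminus X_i$ ends in $X_i \cap X_j$.
\end{enumerate}
\end{defi}

The \emph{DAG width} of $G$ is the least width of such a decomposition. Every
rooted tree decomposition is a DAG decomposition. If $G$ has DAG width $k$, then
a decomposition of width $k$ with $O(n^{k+2})$ nodes and edges can be computed
in $O(n^{k+2})$ time~\cite{BDHKO12}. Like~\cite{FS13}, we use this fact only to
supply the decomposition for (A).

\section{Goal Profiles}

The \emph{significance ordering} ranks the priorities by their value to Even:
\[
\dots \prec 5 \prec 3 \prec 1 \prec 0 \prec 2 \prec 4 \prec \cdots.
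\]
A \emph{goal} is a subset of $D$ that is upward closed in this ordering. There
are $d+1$ goals, and one of them is the set $D_0$ of even priorities. For a goal
$A$ and a priority $p \in D$, we define
\[
A/p = \{ q \in D : \max(p,q) \in A \},
\]
where $\max$ always denotes the numerical maximum. This is what remains of the
goal $A$ once $p$ has been seen.

\begin{lem}\label{lem:goal}
Let $A$ be a goal, and let $p, p' \in D$.
\begin{enumerate}[(a)]
\item $A/p$ is a goal.
\item If $p$ is even then $A/p \supseteq A$, and if $p$ is odd then
$A/p \subseteq A$.
\item If $p \preceq p'$ then $A/p \subseteq A/p'$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $L = \{q \in D : q \le p\}$ is an interval of $\preceq$ that contains
$p$. We have $A/p = A \cup L$ if $p \in A$, and $A/p = A \setminus L$ otherwise,
which gives (a). Since $p$ is the top of $L$ when it is even, and the bottom of
$L$ when it is odd, this also gives (b). For (c), note that $q \in A/p$ if and
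only if $p \in A/q$, and that $A/q$ is upward closed by (a).
\end{proof}

We store a goal as its $\preceq$-least member, with a special symbol for
$\emptyset$. The formula in the proof computes $A/p$ with a constant number of
comparisons and additions.

A \emph{profile} $P$ on a set $S \subseteq V$ assigns a goal to each vertex of
$S$. We write $P/p$ for the profile $u \mapsto P(u)/p$, and $P|_{S'}$ for the
restriction of $P$ to $S'$. For $x \notin S$, the profile $P[x \mapsto A]$
extends $P$ by giving $x$ the goal $A$.

\section{Outline}

A profile on $S$ defines a game in which the vertices of $S$ are exits. If there
are no exits, then this is the game that we want to solve. If every vertex is an
exit, then it is over after one move. Section~\ref{sec:exits} shows how to pass
between these extremes, one vertex at a time. In Section~\ref{sec:time} we work
up a decomposition, and \emph{remove} an exit whenever a vertex leaves the
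current bag. In Section~\ref{sec:nc} we work in the other direction, and
\emph{add} exits so as to confine the token to smaller and smaller parts of the
graph.

\section{Parity Games With Exits}\label{sec:exits}

The \emph{weight} of a finite path with at least one edge is the largest
priority on it, not counting the final position.

\begin{defi}
Let $S \subseteq U \subseteq V$, let $P$ be a profile on $S$, and let $v \in V$.
The \emph{exit game} $(U,v,P)$ is played like $G$ from $v$, with two changes.
\begin{itemize}
\item The token may only be moved to vertices of $U$. A player who cannot move
loses.
\item When the token is moved to an \emph{exit} $u \in S$, the play stops. Even
wins it if its weight is in $P(u)$, and Odd wins it otherwise.
\end{itemize}
\end{defi}

Note that $v$ need not be in $U$, and that starting on an exit does not stop the
play. The original game is $(V,s,\emptyset)$. Enlarging a goal can only help
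Even, and shrinking it can only help Odd. Moreover, by the definition of $P/p$,
\begin{equation}\label{eq:rest}
\text{if a play reaches $x \notin S$ with weight $p$, then the game that remains
is $(U,x,P/p)$.}
\end{equation}
We first show that the starting vertex can be made into an exit.

\begin{lem}\label{lem:loop}
Let $x \in U \setminus S$. A player who wins $(U,x,P[x \mapsto D_0])$ also wins
$(U,x,P)$.
\end{lem}
\begin{proof}
Suppose that Even has a winning strategy in the first game. In the second game,
let Even follow this strategy, and start it afresh whenever the token returns to
$x$. The returns cut the play into segments, each of which is a play of the
first game that Even wins. In particular, every segment that ends in a return
has even weight.

If there are no returns, then Even wins. If there are infinitely many, then the
largest priority that occurs infinitely often is the weight of some segment, and
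again Even wins. Otherwise, the weight $p$ of the play up to the last return is
even. The final segment does not return to $x$, so Even wins it as a play of
$(U,x,P)$. By Lemma~\ref{lem:goal}(b), Even also wins it as a play of
$(U,x,P/p)$, and so Even wins the whole play by~\eqref{eq:rest}.

The proof for Odd is the same, with odd weights and the other half of
Lemma~\ref{lem:goal}(b).
\end{proof}

This lemma tells us which goal to use for an arbitrary vertex.

\begin{lem}[Elimination]\label{lem:elim}
Every exit game $(U,v,P)$ has a winner. For every $x \in U \setminus S$, the set
\[
T = \{ p \in D : \text{Even wins } (U,\, x,\, (P/p)[x \mapsto D_0]) \}
\]
is a goal, and $(U,v,P)$ has the same winner as $(U,v,P[x \mapsto T])$.
\end{lem}
\begin{proof}
We use induction on $|U \setminus S|$. If $S = U$, then the game lasts for at
most one move, and so it has a winner. Otherwise, let $x \in U \setminus S$. The
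set $T$ is a goal by Lemma~\ref{lem:goal}(c). By induction, every game on $U$
with exits $S \cup \{x\}$ has a winner. Hence, by Lemma~\ref{lem:loop}, the game
$(U,x,P/p)$ is won by Even if $p \in T$, and by Odd if $p \notin T$.

Let the winner of $(U,v,P[x \mapsto T])$ use their winning strategy in
$(U,v,P)$. If the token is never moved to $x$, then they win. Otherwise, let $p$
be the weight of the play when this first happens. Then $p \in T$ if the player
is Even, and $p \notin T$ if the player is Odd. In both cases they can switch to
a winning strategy for the remaining game $(U,x,P/p)$.
\end{proof}

\section{Time Complexity Results}\label{sec:time}

Fix a DAG decomposition of width $k$, which may be a rooted tree decomposition.

\subsection{Combining the children of a node}

When all of $X_i$ consists of exits, the first move commits the play to the
region below one child of $i$.

\begin{lem}\label{lem:split}
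Let $P$ be a profile on $X_i$, and let $v \in V$. The owner of $v$ wins
$(U_i,v,P)$ if and only if they win $(X_i,v,P)$, or they win
$(U_j,v,P|_{X_i \cap X_j})$ for some child $j$ of $i$. In a tree decomposition,
the children $j$ with $v \in X_i \setminus X_j$ can be ignored.
\end{lem}
\begin{proof}
The owner of $v$ wins a game if and only if they have a winning first move, and
$U_i$ is the union of $X_i$ and the sets $U_j$. A move into $X_i$ has the same
result in $(U_i,v,P)$ as in $(X_i,v,P)$. After a move into $U_j$, the games
$(U_i,v,P)$ and $(U_j,v,P|_{X_i \cap X_j})$ are identical: they have the same
exits in $U_j$ by Definition~\ref{def:dag}(ii), and by (iii) the token cannot
leave $U_j$ before it reaches one.

Finally, if $v \in X_i \setminus X_j$, then $v \notin U_j$. In a tree
decomposition, \eqref{eq:tree} then shows that every move from $v$ into $U_j$ is
a move into $X_i$.
\end{proof}

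\subsection{The algorithm}

The \emph{table} $[U,R,S]$ lists the winner of $(U,v,P)$ for every $v \in R$ and
every profile $P$ on $S$. We store it as an array, reading a profile as a number
in base $d+1$. If $|S| \le k$, then forming any of the profiles used below, and
looking up its entry, takes $O(k)$ time.

\begin{lem}\label{lem:table}
Let $S' \subseteq S \subseteq U \cap R$, where $|S| \le k$ and $|R| \le r$. Then
$[U,R,S']$ can be computed from $[U,R,S]$ in $O(r \cdot k \cdot (d+1)^k)$ time.
\end{lem}
\begin{proof}
To remove one exit $x$, we apply Lemma~\ref{lem:elim} to each profile $P$ on
$S \setminus \{x\}$. Since $x \in R$, we can find $T$ with $d$ lookups, and one
more lookup for each $v \in R$ gives the winner of $(U,v,P)$. This makes at most
$(d+r)(d+1)^{|S|-1} \le r(d+1)^{|S|}$ lookups. As further exits are removed,
these bounds decrease geometrically.
\end{proof}

We can now prove (A) and (B).

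\begin{thm}\label{thm:time}
A parity game can be solved
\begin{enumerate}[(a)]
\item in $O(m \cdot n \cdot k \cdot (d+1)^k)$ time, given a DAG decomposition of
width $k$ with $m$ nodes and edges, and hence in
$O(n^{k+3} \cdot k \cdot (d+1)^k)$ time if it has DAG width $k$;
\item in $O(n \cdot k^2 \cdot (d+1)^k)$ time, given a tree decomposition of
width $k$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (a), let $R_i = V$ for every node $i$, and let $r = n$. In case (b), let
$R_i = X_i$ and $r = k$, and root the tree at a bag that contains $s$. We
compute $[U_i,R_i,X_i]$ for every node $i$, treating children before their
parents.
\begin{enumerate}[(1)]
\item Compute $[X_i,R_i,X_i]$ directly. Each of these games ends after at most
one move, for which there are at most $k$ choices.
\item For each child $j$, use Lemma~\ref{lem:table} to compute
$[U_j,R_j,X_i \cap X_j]$ from $[U_j,R_j,X_j]$.
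\item Combine these tables into $[U_i,R_i,X_i]$ by Lemma~\ref{lem:split}. In
case (b), the last sentence of that lemma ensures that we only need entries with
$v \in R_j$.
\end{enumerate}
At the end, we take a source $i$ with $s \in U_i$, and use Lemma~\ref{lem:table}
to compute $[U_i,R_i,\emptyset]$. Since $s \in R_i$ and no edge leaves $U_i$,
this table contains the winner of $G$ from $s$.

We spend $O(r \cdot k \cdot (d+1)^k)$ time on each node and each edge of the
decomposition, provided that the edges needed in Step~(1) are at hand. In
case (a), we use an adjacency matrix. In case (b), we store each edge at an
endpoint whose topmost bag is deepest. That bag contains both endpoints, so each
vertex stores at most $2k$ edges, and the edges inside any bag can be listed in
$O(k^2)$ time. The stated bounds follow.
\end{proof}

\section{Bounded Treewidth and NC$^2$}\label{sec:nc}

In this section we always have $U = V$. A \emph{claim} is a pair $(v,P)$, and it
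is \emph{true} if Even wins $(V,v,P)$. We write $S$ for the set of exits of the
current claim.

\subsection{The machine}

The alternating machine $M$ starts with the claim $(s,\emptyset)$. It plays
$\lfloor \log_2 n \rfloor + 1$ rounds of the following form, and it rejects if
it has not halted by the end of them. All guesses are existential.
\begin{enumerate}[(1)]
\item \emph{Add exits.} Guess a set $Z \subseteq V \setminus S$ with
$|Z| \le 2k$. For each $x \in Z$ in turn, guess a goal $A$, and universally
replace the current claim $(v,P)$ either by $(v,P[x \mapsto A])$, or by one of
the claims $(x,(P/p)[x \mapsto D_0])$ with $p \in A$.
\item \emph{Move.} Choose a successor $w$ of $v$, existentially if $v \in V_0$
and universally if $v \in V_1$. If $w \in S$, then halt, and accept if and only
if $\pri(v) \in P(w)$. Otherwise, replace the claim by $(w,P/\pri(v))$.
\item \emph{Forget exits.} Restrict $P$ to the exits that have a neighbour in
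the component of $G - S$ containing the current vertex. Reject if more than $4k$
exits remain.
\end{enumerate}

\subsection{Correctness}

\begin{lem}\label{lem:sound}
If Odd wins from $s$, then $M$ rejects.
\end{lem}
\begin{proof}
The first claim is false, and we show that the universal choices can keep the
claim false. In Step~(1), let $T$ be the goal from Lemma~\ref{lem:elim}. If
$A \subseteq T$, then $(v,P[x \mapsto A])$ is false, because
$(v,P[x \mapsto T])$ is. Otherwise, any $p \in A \setminus T$ gives a false
claim, by the definition of $T$. By~\eqref{eq:rest}, Step~(2) is one move of the
exit game, so following Odd's winning strategy leads to rejection or to a false
claim. Step~(3) only discards exits that no play can reach, so it does not
affect the truth of the claim.
\end{proof}

For the converse we need the usual separator property of treewidth~\cite{RS86}.
We say that $X$ \emph{halves} $W$ if every component of $G - X$ contains at most
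$|W|/2$ vertices of $W$.

\begin{lem}\label{lem:sep}
If $G$ has treewidth at most $k$, then every $W \subseteq V$ is halved by a set
of at most $k$ vertices.
\end{lem}
\begin{proof}
We may assume that $W \ne \emptyset$. In a rooted tree decomposition of width at
most $k$, take a deepest node $i$ with $|U_i \cap W| > |W|/2$.
By~\eqref{eq:tree}, a component of $G - X_i$ either lies in $U_j$ for a child
$j$ of $i$, or is disjoint from $U_i$. Hence $X_i$ halves $W$.
\end{proof}

\begin{lem}\label{lem:complete}
If Even wins from $s$, and $G$ has treewidth at most $k$, then $M$ accepts.
\end{lem}
\begin{proof}
Let $M$ always guess $A = T$ in Step~(1), and make a winning move for Even in
Step~(2). By Lemma~\ref{lem:elim}, every claim is then true, and $M$ accepts
whenever it halts in Step~(2). It remains to choose the sets $Z$ so that $M$
neither rejects in Step~(3) nor runs out of rounds.

At the start of a round we have $v \notin S$ and $|S| \le 4k$. Let $C$ be the
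component of $G - S$ that contains $v$. By Lemma~\ref{lem:sep}, there are sets
$X$ and $Y$ of size at most $k$ that halve $C$ and $S$, respectively. We choose
$Z = C \cap (X \cup Y)$.

After Step~(1), the exits are $S \cup Z$, and the current vertex is still in
$C$. So, unless $M$ halts in Step~(2), we have $w \in C \setminus Z$. The
component $C'$ of $G - (S \cup Z)$ that contains $w$ lies in $C \setminus Z$,
and therefore it avoids both $X$ and $Y$. This has two consequences.
\begin{itemize}
\item Since $C'$ avoids $Y$, it lies in one component $K$ of $G - Y$. An exit
with a neighbour in $C'$ is either in $X \cup Y$ or in $S \cap K$. Thus at most
$2k + |S|/2 \le 4k$ exits survive Step~(3).
\item Since $C'$ avoids $X$, we have $|C'| \le |C|/2$.
\end{itemize}
Step~(3) keeps every exit that has a neighbour in $C'$, so $C'$ takes the place
of $C$ in the next round. As $C'$ is never empty, at most $\log_2 n$ rounds can
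be completed without halting.
\end{proof}

\subsection{Time and space bounds}

We can now prove (C).

\begin{thm}\label{thm:atm}
There is an alternating Turing machine that, given $G$, $s$, and $k$, runs in
$O(k^2 \log^2 n)$ time and $O(k \log n)$ space, and either finds the winner from
$s$, or correctly reports that the treewidth of $G$ exceeds $k$.
\end{thm}
\begin{proof}
We first show that $M$ meets these bounds. A claim has at most $6k$ exits, so it
can be stored in $O(k \log n)$ bits, and updated in $O(k \log n)$ time.

For each exit, Step~(3) asks whether it is joined to the current vertex by an
undirected path with no inner vertex in $S$. This can be decided by the usual
recursion of depth $\lceil \log_2 n \rceil$, which guesses a midpoint outside
$S$ and universally checks both halves. The recursion takes $O(k \log^2 n)$ time
and $O(k \log n)$ space, and its dual verifies a negative answer. The machine
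guesses each answer, and then universally either verifies it and halts, or
carries on. A computation path therefore consists of $O(\log n)$ rounds, each
with $O(k)$ operations that take $O(k \log n)$ time, followed by at most one
verification. This gives the bounds.

Let $G'$ be obtained from $G$ by exchanging $V_0$ and $V_1$ and adding one to
each priority, which exchanges the winners. We determine the answers of $M$ on
$G$ and on $G'$, again by guessing them, and verifying them with $M$ or its
dual. By Lemma~\ref{lem:sound}, Even wins $G$ from $s$ if $M$ accepts $G$, and
Odd does if $M$ accepts $G'$. If $M$ accepts neither, then the treewidth exceeds
$k$ by Lemma~\ref{lem:complete}.
\end{proof}

Ruzzo~\cite{Ruz81} showed that NC$^2$ contains every problem that an alternating
Turing machine decides in simultaneous $O(\log^2 n)$ time and $O(\log n)$ space.
Fixing $k$ gives the following.

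\begin{cor}
For every fixed $k$, solving parity games of treewidth at most $k$ is in
$\mathrm{NC}^2$.
\end{cor}

\section{Conclusion}

We have obtained the three results of~\cite{FS13} from one rule for adding or
removing an exit, and in doing so we have reduced the exponent of $d+1$ from
$3k+2$ and $3k+5$ to $k$. The remaining factor of $(d+1)^k$ is the number of
profiles on a bag. It would be interesting to know whether the tables can be
compressed, so as to give a running time of $f(k) \cdot n^{1+o(1)}$ for
treewidth $k$ and any number of priorities.

\begin{thebibliography}{BDH$^+$12}
\small

\bibitem[BDH$^+$12]{BDHKO12}
D.~Berwanger, A.~Dawar, P.~Hunter, S.~Kreutzer, and J.~Obdr\v{z}\'alek.
The DAG-width of directed graphs.
\emph{J. Combin. Theory Ser. B}, 102(4):900--923, 2012.

\bibitem[BG04]{BG04}
D.~Berwanger and E.~Gr\"adel.
Entanglement: a measure for the complexity of directed graphs with applications
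to logic and games. In \emph{Proc. LPAR}, 2004.

\bibitem[BSV04]{BSV04}
H.~Bj\"orklund, S.~Sandberg, and S.~Vorobyov.
Memoryless determinacy of parity and mean payoff games: a simple proof.
\emph{Theoret. Comput. Sci.}, 310:365--378, 2004.

\bibitem[Com26]{Com26}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
arXiv:2612.09645, 2026.

\bibitem[EJS93]{EJS93}
E.~A. Emerson, C.~S. Jutla, and A.~P. Sistla.
On model-checking for fragments of $\mu$-calculus. In \emph{Proc. CAV}, 1993.

\bibitem[EJT10]{EJT10}
M.~Elberfeld, A.~Jakoby, and T.~Tantau.
Logspace versions of the theorems of Bodlaender and Courcelle.
In \emph{Proc. FOCS}, 2010.

\bibitem[EM79]{EM79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{Internat. J. Game Theory}, 8:109--113, 1979.

\bibitem[FS13]{FS13}
J.~Fearnley and S.~Schewe.
Time and parallelizability results for parity games with bounded tree and DAG
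width. \emph{Log. Methods Comput. Sci.}, 9(2:06):1--31, 2013. arXiv:1112.0221.

\bibitem[Gan15]{Gan15}
M.~Ganardi.
Parity games of bounded tree- and clique-width. In \emph{Proc. FoSSaCS}, 2015.

\bibitem[Obd03]{Obd03}
J.~Obdr\v{z}\'alek.
Fast mu-calculus model checking when tree-width is bounded.
In \emph{Proc. CAV}, 2003.

\bibitem[Ree92]{Ree92}
B.~A. Reed.
Finding approximate separators and computing tree width quickly.
In \emph{Proc. STOC}, 1992.

\bibitem[RS86]{RS86}
N.~Robertson and P.~D. Seymour.
Graph minors II: algorithmic aspects of tree-width.
\emph{J. Algorithms}, 7(3):309--322, 1986.

\bibitem[Ruz81]{Ruz81}
W.~L. Ruzzo.
On uniform circuit complexity.
\emph{J. Comput. System Sci.}, 22(3):365--383, 1981.

\bibitem[Sta23]{Sta23}
K.~Staniszewski.
Parity games of bounded tree-depth. In \emph{Proc. CSL}, 2023.
arXiv:2211.02926.

\bibitem[SW14]{SW14}
S.~Salvati and I.~Walukiewicz.
Krivine machines and higher-order schemes.
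\emph{Inform. and Comput.}, 239:340--355, 2014.

\bibitem[Tho98]{Tho98}
M.~Thorup.
All structured programs have small tree width and good register allocation.
\emph{Inform. and Comput.}, 142(2):159--181, 1998.

\bibitem[Wal01]{Wal01}
I.~Walukiewicz.
Pushdown processes: games and model-checking.
\emph{Inform. and Comput.}, 164(2):234--263, 2001.

\bibitem[Wat25]{Wat25}
K.~Watanabe.
Pareto fronts for compositionally solving string diagrams of parity games.
In \emph{Proc. CALCO}, 2025. arXiv:2406.17240.

\end{thebibliography}

\end{document}
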